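\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\ep}{\varepsilon}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cE}{\mathcal E}
\newcommand{\cF}{\mathcal F}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}

\begin{document}
\title[Infinite-dimensional Hopf bifurcation of a circulating pulse]
{Existence and stability of alternans in the infinite-dimensional Hopf
bifurcation of a circulating pulse}
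\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider the integral-delay equation of Courtemanche, Glass and Keener for
a pulse circulating on a ring of cardiac tissue. When the slope of the
restitution curve passes through $1$, infinitely many characteristic roots
cross the imaginary axis together. The essential spectrum is then critical and
there are small divisors, so that the standard Hopf theorems do not apply.

Under explicit nondegeneracy conditions, we prove that each pair of roots gives
rise to a branch of smooth oscillations (alternans). No Diophantine condition
is needed and no small amplitude is excluded. We give a necessary and
sufficient condition for the nonlinear stability of each branch near its onset,
in terms of three numbers computed from the model. For an open class of models,
which contains exponential restitution and dispersion curves, at least a
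constant times $\mu^{-1/3}$ stable oscillations coexist when the slope is
$1+\mu$. The oscillation of longest wavelength can be unstable while these are
stable.

The proof studies a functional equation for the profile and the frequency. Two
algebraic identities rule out the resonances of low order, and the oscillation
itself moves the remaining small divisors away from zero.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{sec:intro}

An electrical pulse can circulate indefinitely in a closed loop of cardiac
tissue. This is the simplest instance of reentry, a common mechanism of
tachycardia. In short loops the rotation need not be steady: the duration of
the pulse oscillates from one turn to the next \cite{FS88}. These oscillations
are called alternans.

Courtemanche, Glass and Keener \cite{CGK93,CKG96} described a pulse on a ring of
length $L$ by the equation
\begin{equation}\label{CGK}
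D(x)=\int_{x-L}^{x}\frac{ds}{c(D(s))}-a\big(D(x-L)\big).
\end{equation}
Here $x$ is the distance travelled by the pulse, and $D(x)$ is the time that
the tissue has had to recover when the pulse arrives. The restitution curve $a$
gives the duration of the pulse, and the dispersion curve $c$ gives its speed.
They found that the steady rotation loses stability when $a'$ passes through
$1$, and that infinitely many pairs of characteristic roots cross the imaginary
axis at that moment. This is known as an \emph{infinite-dimensional Hopf
bifurcation}. They predicted infinitely many modes of oscillation, with
wavelengths close to $2L/(2k+1)$, $k\geq0$, for weak dispersion, and they
estimated growth rates and amplitudes. As far as we know, it has remained open
whether these modes correspond to exact solutions of \eqref{CGK}, and which of
them are stable.

In this paper, we answer both questions near the bifurcation, apart from
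explicit degenerate cases. We show that there is one branch of solutions for
each $k$ (Theorem~\ref{thm:exist}), and we determine its stability
(Theorem~\ref{thm:stab}). The estimates are uniform in $k$. As a consequence,
under an explicit open condition on $a$ and $c$, the number of coexisting
attractors tends to infinity as $L$ approaches its critical value from the
unstable side (Theorem~\ref{thm:many}).

\subsection{Overview}

After scaling the ring to length $1$, we look for solutions whose deviation from
the steady state is $U(\omega x)$, with $U$ periodic. This gives an equation for
$U$ and $\omega$. We write $U$ as a finite expansion in the amplitude $\ep$ plus
a remainder, and we find the remainder by a contraction argument.

The difficulty is to invert the linearized equation. At the bifurcation point it
is diagonal in Fourier series, but its entries can be arbitrarily small. We show
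that an oscillation of amplitude $\ep$ moves every other critical mode off the
imaginary axis, by an explicit amount of order $\ep^2$. Hence the inverse has
norm $O(\ep^{-2})$, whatever the arithmetic properties of $\omega$. The
directions in which the modes move decide the stability.

\subsection{Some comments on the results}

Much of the work that followed \cite{CGK93} changes the model so that the
degeneracy disappears. With coupling between cells, the longest mode
bifurcates first \cite{Vin00,CV03,EK07}. Another unfolding is given in
\cite{CK02}. The paper \cite{EK07} also derives formal amplitude equations. In
simulations of ionic models, the modes $k=0$ and $k=1$ were found to coexist,
and the absence of higher modes was attributed to the coupling
\cite{Vin00,CPV07}. The paper \cite{Got08} asks whether stable alternans on a
ring are possible, and finds a subcritical bifurcation in a phenomenological
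normal form. Our results concern \eqref{CGK} itself, and we make no claim about
the ionic models. For \eqref{CGK}, stable alternans exist, and there is no bound
on their mode number.

Several techniques used below are known. The separation of harmonics into
regular and singular ones is as in \cite{CW93}. A functional equation for the
profile and the frequency, with bounds in a high norm and differences estimated
in a lower one, is used in \cite{YGL21} for state-dependent delays. We use this
device because a change of $\omega$ costs one derivative. The coexistence of
arbitrarily many stable cycles is known as the buffer property for telegraph
equations with nonlinear boundary conditions, see \cite{KMR00}. We say more about
existing bifurcation theorems in Section~\ref{ssc:compare}.

\subsection{Organization of the paper}

Section~\ref{sec:formu} contains the equations and the coefficients that enter
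the statements. Section~\ref{sec:basic} recalls some functional analysis. The
results are stated in Section~\ref{sec:main}. Their proofs are outlined in
Section~\ref{sec:over} and carried out in Section~\ref{sec:proof}.

\section{Formulation of the problem}\label{sec:formu}

Let $a$ and $c$ be smooth and positive. Assume that, for some $D_c>0$,
\begin{equation}\label{crit}
a'(D_c)=1,\qquad a''(D_c)\neq0,\qquad c'(D_c)>0 .
\end{equation}
A constant $D_*$ solves \eqref{CGK} when $L=c(D_*)(D_*+a(D_*))$. We denote by
$L_c$ the length corresponding to $D_c$. By \eqref{crit}, we can use
$\mu=a'(D_*)-1$ as a parameter in place of $L-L_c$. The function
$u(x)=D(Lx)-D_*$ satisfies
\begin{equation}\label{eq}
u(x)+f\big(u(x-1);\mu\big)+\int_{x-1}^x g\big(u(s);\mu\big)\,ds=0,
\end{equation}
where $f=a(D_*+u)-a(D_*)$ and $g=L/c(D_*)-L/c(D_*+u)$.

We study \eqref{eq} for any $C^\infty$ functions $f,g$ such that
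\[
f(0;\mu)=g(0;\mu)=0,\qquad f'(0;\mu)=1+\mu,\qquad g'(0;\mu)=\alpha_\mu>0 .
\]
Primes denote derivatives in $u$. Only small values of $u$ will matter, so we
may assume that $f,g$ are defined for all $u\in\R$ and have bounded derivatives.
We put $\alpha=\alpha_0$ and write
\[
f(u;0)=u+f_2u^2+f_3u^3+\cdots,\qquad g(u;0)=\alpha u+g_2u^2+g_3u^3+\cdots .
\]
The stability of the oscillations will depend only on $\alpha$ and on
\begin{equation}\label{SM}
S=f_3-f_2^2,\qquad M=\alpha f_2(2g_2-\alpha f_2).
\end{equation}
Note that $6S$ is the Schwarzian derivative of $f(\cdot\,;0)$ at $0$.

\subsection{The characteristic roots}

The characteristic function of \eqref{eq} at $u=0$ is
\[
\Delta_\mu(\lambda)=1+(1+\mu)e^{-\lambda}+\alpha_\mu E(\lambda),
\qquad E(\lambda)=\int_0^1e^{-\lambda s}\,ds .
\]
We write $\Delta=\Delta_0$. Then $\Delta(0)=2+\alpha$ and
\begin{equation}\label{char}
\lambda\Delta(\lambda)=(\alpha+\lambda)-e^{-\lambda}(\alpha-\lambda).
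\end{equation}
The two terms on the right have the same modulus only if $\re\lambda=0$.
Therefore the set of zeros of $\Delta$ is $iZ$, where
\[
Z=\{\pm q_k:k\geq0\},\qquad q_k+2\arctan(q_k/\alpha)=2\pi(k+1).
\]
We have $(2k+1)\pi<q_k<(2k+2)\pi$ and $q_k-(2k+1)\pi\to0$. In particular,
distinct points of $Z$ are more than $\pi$ apart.

For each $k\geq 0$, we define
\begin{equation}\label{coef}
\ell_k=3S-M\Big(\frac{2}{\alpha(\alpha+2)}+\frac{3}{q_k^2}\Big),
\qquad
\gamma_k(p)=3S+M\Big(\frac{3}{q_k^2}-\frac{4}{p^2}\Big),
\end{equation}
and $\gamma_k(\infty)=3S+3M/q_k^2$. We call $k$ \emph{nondegenerate} if
$q_k^2\neq5\alpha^2$ and none of the numbers
\begin{equation}\label{list}
\ell_k,\qquad \gamma_k(\infty),\qquad \gamma_k(q_j)\quad(j\neq k)
\end{equation}
vanishes. In that case, the infimum $m_k$ of their absolute values is positive.

\begin{remark}
The condition $q_k^2\neq5\alpha^2$ excludes a $1:4$ resonance. It fails only
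for countably many $\alpha$, and then for a single $k$. For any other $\alpha$,
all $k$ are nondegenerate unless $(S,M)$ lies on one of countably many lines.
\end{remark}

\subsection{The invariance equation}

Let $\T=\R/2\pi\Z$, $U:\T\to\R$ and $\xi=(\omega,\mu)$. The functions
$u(x)=U(\vartheta+\omega x)$, $\vartheta\in\T$, solve \eqref{eq} if and only if
\begin{equation}\label{inv}
\cF(U,\xi)(\theta):=U(\theta)+f\big(U(\theta-\omega);\mu\big)
+\int_0^1g\big(U(\theta-\omega s);\mu\big)\,ds=0 .
\end{equation}
At a given point of the ring, the successive beats see the values
$U(\theta+n\omega)$, $n\in\Z$. So the rhythm is quasi-periodic when
$\omega/2\pi$ is irrational. We fix the phase and the amplitude by requiring
that the first Fourier coefficient be $\widehat U(1)=\ep>0$.

\subsection{Expansion of the unknowns}\label{ssc:exp}

Put $f_0=1$ and $g_0=\partial_\mu\alpha_\mu|_{\mu=0}$. For $j=0,2,3$, $p\in Z$
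and $r\in\R\setminus Z$, let
\[
N_j(\lambda)=f_je^{-\lambda}+g_jE(\lambda),\qquad
\nu_j(p)=-\frac{N_j(ip)}{\Delta'(ip)},\qquad
R(r)=-\frac{N_2(ir)}{\Delta(ir)} .
\]
Thus $N_0=\partial_\mu\Delta_\mu|_{\mu=0}$. We will see in
Lemma~\ref{lem:symbol} that $\Delta'(ip)\neq0$ and that $2p\notin Z$.

Fix $k$ and write $q=q_k$. The first terms of the solution will be given by
\begin{gather*}
U_1=2\cos\theta,\qquad U_2=2R(0)+2\re\big(R(2q)e^{2i\theta}\big),\\
\Gamma=3\nu_3(q)+\nu_2(q)\big(4R(0)+2R(2q)\big),\\
\mu_2=-\ell_k,\qquad \omega_2=\im\big(\mu_2\nu_0(q)+\Gamma\big),\qquad
\xi_\ep=(q+\omega_2\ep^2,\mu_2\ep^2).
\end{gather*}
We call a pair $(U,\xi)$, with $U$ real, \emph{admissible} if
\begin{equation}\label{adm}
\|U-\ep U_1-\ep^2U_2\|_{H^2}\leq\ep^{9/4},\qquad |\xi-\xi_\ep|\leq\ep^{9/4}.
\end{equation}

\subsection{The initial value problem}\label{ssc:ivp}

Given $\varphi\in L^\infty(-1,0)$, we ask that $u=\varphi$ on $(-1,0)$ and that
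\eqref{eq} hold for almost every $x>0$. On $(0,1)$ this is the Volterra equation
\[
u(x)+\int_0^xg(u(s);\mu)\,ds=-f(\varphi(x-1);\mu)-\int_{x-1}^0g(\varphi(s);\mu)\,ds .
\]
Proceeding by steps, we get a unique solution for all $x>0$. By the implicit
function theorem, the map $\varphi\mapsto u_x:=u(x+\cdot)$ is smooth on
$L^\infty(-1,0)$ for each fixed $x$. The solution is continuous exactly when
$\varphi$ belongs to
\[
\cX=\Big\{\varphi\in C[-1,0]:\ \varphi(0)+f(\varphi(-1);\mu)
+\int_{-1}^0g(\varphi(s);\mu)\,ds=0\Big\},
\]
which is an invariant smooth submanifold of codimension one.

A solution of \eqref{inv} has the orbit
$\cO=\{U(\vartheta+\omega\,\cdot):\vartheta\in\T\}\subset\cX$. We measure the
distance to $\cO$ in the supremum norm. We say that the solution is
\emph{stable} if there are $r,K,\chi>0$ with the following property. For every
$\varphi\in L^\infty$ with $\dist(\varphi,\cO)<r$, there is $\vartheta$ such that
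\[
\|u_x-U(\vartheta+\omega(x+\cdot))\|_\infty\leq Ke^{-\chi x}\dist(\varphi,\cO),
\qquad x\geq0 .
\]
We say that it is \emph{unstable} if there are $r>0$ and data $\varphi\in\cX$
arbitrarily close to $\cO$ such that $\dist(u_x,\cO)\geq r$ for some $x>0$.

\section{Some basic definitions and results from functional analysis}
\label{sec:basic}

\subsection{Sobolev spaces}

On $H^s=H^s(\T)$ we use the norm $\|V\|_s^2=\sum_n(1+n^2)^s|\widehat V(n)|^2$,
and we identify operators with their matrices in the basis $e^{in\theta}$. We
denote by $Q$ the projection that removes the harmonics $n=\pm1$.

For $s=0,1,2$ we have $\|hV\|_s\leq C\|h\|_2\|V\|_s$, and composition with a
smooth function is a smooth map of $H^2$. A matrix supported on the five central
diagonals has norm on $H^s$ at most a constant times the supremum of its
entries. Translations are isometries, and
\begin{equation}\label{shift}
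\|h(\cdot-t)-h(\cdot-t')\|_1\leq|t-t'|\,\|h\|_2 .
\end{equation}

\subsection{Elimination of a block}

If $A_{22}$ is invertible, then
\begin{equation}\label{schur}
\begin{pmatrix}A_{11}&A_{12}\\A_{21}&A_{22}\end{pmatrix}
=\begin{pmatrix}I&A_{12}A_{22}^{-1}\\0&I\end{pmatrix}
\begin{pmatrix}A_{11}-A_{12}A_{22}^{-1}A_{21}&0\\0&A_{22}\end{pmatrix}
\begin{pmatrix}I&0\\A_{22}^{-1}A_{21}&I\end{pmatrix}.
\end{equation}
We say that the Schur complement $A_{11}-A_{12}A_{22}^{-1}A_{21}$ is obtained by
eliminating the second block.

\subsection{Linearized stability for maps}

The next lemma is classical, see for instance \cite[\S5.1]{Hen81}. We include
the proof of the form that we need.

\begin{lemma}\label{lem:maps}
Let $\Phi$ be a smooth map near $0$ in a real Banach space, with $\Phi(0)=0$ and
$A=D\Phi(0)$.

(a) Suppose that a smooth regular curve of fixed points passes through $0$.
Suppose that $1$ is an isolated, algebraically simple eigenvalue of $A$, and that
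the rest of the spectrum lies in the open unit disc. Then there are $K$ and
$\rho<1$ such that, for each $y$ near $0$, some point $y_*$ of the curve
satisfies $\|\Phi^n(y)-y_*\|\leq K\rho^n\dist(y,\text{curve})$ for all $n\geq 0$.

(b) Suppose that $A$ has spectral radius $\rho>1$. For any neighborhood of $0$,
there are $r>0$ and orbit segments $y_0,\dots,y_{N+1}$ in it, with $y_0$
arbitrarily small, such that $\|y_{N+1}-y_N\|\geq r$.
\end{lemma}

\begin{proof}
(a) Let $Y$ be the spectral complement of the tangent to the curve, with an
equivalent norm for which $\|A|_Y\|<\rho<1$. Write points as the sum of the
point of the curve with parameter $t$ and of $w\in Y$. In these coordinates
$\Phi(t,0)=(t,0)$ and $D\Phi(0)=1\oplus A|_Y$. So, near $0$, the image $(t',w')$
of $(t,w)$ satisfies $\|w'\|\leq\rho\|w\|$ and $|t'-t|\leq\|w\|$. The claim
follows by iteration.

(b) A point $z$ of the spectrum with $|z|=\rho$ is an approximate eigenvalue. In
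the complexified space we use the norm $\|v\|=\max_t\|\re(e^{it}v)\|$. Given
$N$, choose $v$ with $\|v\|=1$ and $\|A^nv-z^nv\|\leq1$ for $n\leq N+1$. After
multiplying $v$ by a unit complex number, we have
$\|\re((z-1)z^Nv)\|\geq(\rho-1)\rho^N$. Put $y_0=s\rho^{-N}\re v$, with $s>0$
small and independent of $N$. Then $\|A^ny_0\|\leq2s\rho^{n-N}$ for $n\le N+1$.
We have $\|A^n\|=O(\rho^{3n/2})$ and $\Phi(y)-Ay=O(\|y\|^2)$. Variation of
constants and induction give
\[
\|y_n\|\leq3s\rho^{n-N},\qquad \|y_n-A^ny_0\|\leq Ks^2\rho^{2(n-N)},
\qquad n\leq N+1,
\]
with $K$ independent of $s$ and $N$. Therefore
\[
\|y_{N+1}-y_N\|\geq s(\rho-1)-2s\rho^{-N}-Ks^2(1+\rho^2),
\]
which exceeds $s(\rho-1)/2$ when $s$ is small and $N$ is large.
\end{proof}

\section{Main results}\label{sec:main}

\subsection{Results for the normalized equation}

\begin{theorem}[Existence]\label{thm:exist}
For every $m>0$ there are $\tau_0,C>0$, depending only on $f$, $g$ and $m$, with
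the following property. Let $k$ be nondegenerate with $m_k\geq m$, and let
$0<\ep\leq\tau_0q_k^{-3/2}$. Then \eqref{inv} has exactly one admissible
solution $(U,\omega,\mu)$ with $\widehat U(1)=\ep$. It satisfies
\begin{equation}\label{est}
\|U-\ep U_1-\ep^2U_2\|_2+|\omega-q_k-\omega_2\ep^2|+|\mu+\ell_k\ep^2|
\leq Cq_k\ep^3 .
\end{equation}
The function $U$ is $C^\infty$, and $(U,\omega,\mu)\in H^1\times\R^2$ depends
continuously on $\ep$.
\end{theorem}

We refer to these solutions as the $k$-th branch.

\begin{theorem}[Stability]\label{thm:stab}
The number $\tau_0$ can be chosen so that the following also holds. If all the
numbers \eqref{list} are negative, then every solution on the $k$-th branch is
stable. If one of them is positive, then every solution on the $k$-th branch is
unstable.
\end{theorem}

\begin{theorem}[Coexistence]\label{thm:many}
Assume that
\begin{equation}\label{open}
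3S<\min\Big\{0,\ \frac{4M}{q_0^2},\ \frac{2M}{\alpha(\alpha+2)}\Big\}.
\end{equation}
Then there is $c_0>0$ such that, for every small $\mu>0$, equation \eqref{eq}
has at least $c_0\mu^{-1/3}$ stable smooth periodic solutions with distinct
minimal periods.
\end{theorem}

\begin{remark}
By Lemma~\ref{lem:symbol}(a) below, $\omega_2$ is an affine function of $g_3$
with nonzero slope, while $g_3$ does not enter \eqref{list}. When
$\omega_2\neq0$, continuity and \eqref{est} show that $\omega$ takes all the
values in an interval with endpoint $q_k$. So the branch contains quasi-periodic
rhythms with every irrational rotation number in an interval, including the
Liouville ones.
\end{remark}

\begin{remark}
We do not claim that the exponent $1/3$ is optimal, or that the branches contain
all small bounded solutions of \eqref{eq}.
\end{remark}

\subsection{Results for the circulating pulse}

For equation \eqref{CGK} under \eqref{crit}, with all functions evaluated at
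$D_c$, we have
\[
\alpha=\frac{L_cc'}{c^2},\qquad S=\frac{a'''}{6}-\frac{(a'')^2}{4},\qquad
M=\frac{\alpha^2a''}{2}\Big(\frac{c''}{c'}-\frac{2c'}{c}-\frac{a''}{2}\Big).
\]
The solutions are $D(x)=D_*+U(\omega x/L)$, and $|\mu|$ is comparable to
$|L-L_c|$.

\begin{cor}[Selection of modes]\label{cor:select}
Let $k$ be nondegenerate.

(a) If $S\geq0$, the $k$-th branch is unstable.

(b) If $S<0\leq M$, the $k$-th branch lies on the side $a'(D_*)>1$, and it is
stable if and only if $q_k^2>M/|S|$. On that side, and for $L$ close to $L_c$,
the number of coexisting stable oscillations is at least a positive constant
times $|L-L_c|^{-1/3}$.
\end{cor}

\begin{cor}[Exponential curves]\label{cor:exp}
Let $a(D)=a_\infty-a_1e^{-D/t_a}$ and $1/c(D)=s_\infty+s_1e^{-D/t_c}$, with
positive constants such that \eqref{crit} holds and $t_c\leq2t_a$. Then
Corollary~\ref{cor:select}(b) applies, and a nondegenerate branch is stable if
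and only if
\[
q_k^2>3\alpha^2\Big(\frac{2t_a}{t_c}-1\Big).
\]
\end{cor}

Since $\pi<q_0<2\pi$, all nondegenerate branches are stable when the right side
is at most $\pi^2$. When it is at least $4\pi^2$, the branch of longest
wavelength is unstable (if nondegenerate), although all the branches of large
index are stable.

\subsection{Comparison with other bifurcation theorems}\label{ssc:compare}

Differentiating \eqref{eq} gives the neutral equation
\[
\frac{d}{dx}\big[u(x)+f(u(x-1);\mu)\big]=g(u(x-1);\mu)-g(u(x);\mu).
\]
The usual local theory of such equations \cite{HVL93} assumes that the
difference operator is stable, which here means $|f'(0;\mu)|<1$. This fails
precisely at $\mu=0$. The Hopf theorem for hyperbolic systems in \cite{KR14} has
an analogous dissipativity hypothesis, which serves to exclude small divisors.
In our case there is no spectral gap at $\mu=0$ on which to base a
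finite-dimensional reduction.

What replaces this hypothesis is $\gamma_k(\infty)\neq0$. By
Lemma~\ref{lem:prod}, the difference operator linearized along the oscillation
has growth rate close to $\gamma_k(\infty)\ep^2$. So it is hyperbolic on the
branch, although it is not at the bifurcation point. This is why we need neither
a Nash--Moser iteration nor an excision of parameters, in contrast with
Hamiltonian problems such as \cite{CW93}.

\section{Overview of the proof}\label{sec:over}

The linearization along an oscillation of frequency $q$ couples a frequency $p$
to $p\pm q$ at order $\ep$, and to $p\pm2q$ at order $\ep^2$. In
Section~\ref{ssc:symbol} we show that, for $p\in Z$, none of these frequencies
belongs to $Z$, with the single exception of the pair $q,-q$.

In Section~\ref{ssc:lin} we eliminate the harmonics that are not close to $Z$.
Up to an error $o(\ep^2)$, what remains is a diagonal operator and at most one
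$2\times2$ block. We do this for an arbitrary Floquet exponent $\lambda$.

The case $\lambda=0$ gives the inverse needed for existence
(Section~\ref{ssc:exist}). Since the inverse has size $\ep^{-2}$, we start from
an approximate solution of order four. The case $\re\lambda\geq0$ locates the
Floquet exponents (Section~\ref{ssc:floq}). Finally, we apply
Lemma~\ref{lem:maps} to the period map (Section~\ref{ssc:stab}).

\section{Proof of the main results}\label{sec:proof}

We fix $m>0$ and consider a nondegenerate $k$ with $m_k\geq m$. We write
\[
q=q_k,\qquad \tau=\ep q^{3/2},
\]
and we assume that $\tau$ is small. Note that $\ep\leq\tau$ and
$q\ep\leq\ep^{1/3}$. The constants $C$, and those implied by $O(\cdot)$, depend
only on $f$, $g$ and $m$, unless we say otherwise. The symbol $o(1)$ denotes a
quantity that tends to $0$ with $\tau$, uniformly in $k$, in $\lambda$, and in the
admissible pair.

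\subsection{The characteristic function}\label{ssc:symbol}

The functions $\Delta$, $N_j$ and each of their derivatives are bounded on
$\re\lambda\geq-1$. We put
\[
\kappa_j=2g_j-\alpha f_j,\qquad \kappa=\kappa_2,\qquad
\sigma(p)=\frac{p^2}{p^2+\alpha^2+2\alpha}.
\]
Then $M=\alpha\kappa f_2$, and $\sigma(q_0)\leq\sigma(p)<1$ for $p\in Z$.

\begin{lemma}\label{lem:symbol}
Let $p,p'\in Z$.

(a) $|\Delta'(ip)|\geq1$ and $\nu_j(p)=\sigma(p)(f_j+i\kappa_j/p)$.

(b) $|\Delta(\lambda)|\geq C^{-1}\min\{1,\dist(\lambda,iZ)\}$ for
$\re\lambda\geq-1$.

(c) $|\Delta(i(p+p'))|\geq C^{-1}$. If $p+p'\neq0$, then
\[
R(p+p')=-\frac{f_2}{2}-\frac{\alpha\kappa}{2pp'}
+\frac{i\alpha f_2}{2}\Big(\frac1p+\frac1{p'}\Big).
\]

(d) $|\Delta(i(p+2q))|\geq C^{-1}q^{-3}$ if $p\neq-q$.

(e) $|\Delta(3iq)|\geq C^{-1}q^{-1}$ and $|\Delta(4iq)|\geq C^{-1}$.
\end{lemma}

\begin{proof}
(a) At $\lambda=ip$, formula \eqref{char} and its derivative give
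\[
e^{-\lambda}=\frac{\alpha+\lambda}{\alpha-\lambda},\qquad
E(\lambda)=\frac{-2}{\alpha-\lambda},\qquad
\Delta'(\lambda)=\frac{p^2+\alpha^2+2\alpha}{\lambda(\alpha-\lambda)} .
\]
Hence $N_j(\lambda)=(f_j\lambda-\kappa_j)/(\alpha-\lambda)$, and (a) follows.

(b) By (a) and the bound on $\Delta''$, the estimate holds within some fixed
distance of $iZ$. Outside this neighborhood $|\Delta|$ is bounded below. For
bounded $\lambda$ this follows by compactness. For large $\lambda$ it follows
from $\Delta(\lambda)=1+e^{-\lambda}+O(1/|\lambda|)$ and $q_j-(2j+1)\pi\to0$.

(c) If $p+p'=0$, we use $\Delta(0)=2+\alpha$. Otherwise, let $r=p+p'$ and
$\Pi=(\alpha-ip)(\alpha-ip')$. Multiplying the formulas for $e^{-ip}$ and
$e^{-ip'}$, we get $e^{-ir}=(\alpha^2-pp'+i\alpha r)/\Pi$ and
$E(ir)=-2\alpha/\Pi$. Therefore
\[
\Delta(ir)=-\frac{2pp'}{\Pi},\qquad
N_2(ir)=\frac{-f_2pp'-\alpha\kappa+i\alpha f_2r}{\Pi},
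\]
which gives (c).

(d) Let $\lambda_1,\lambda_2,\lambda_3\in iZ$ have sum $\lambda$. By
\eqref{char},
\begin{align*}
\lambda\Delta(\lambda)\prod_j(\alpha-\lambda_j)
&=(\alpha+\lambda)\prod_j(\alpha-\lambda_j)-(\alpha-\lambda)\prod_j(\alpha+\lambda_j)\\
&=2\alpha(\lambda_1+\lambda_2)(\lambda_2+\lambda_3)(\lambda_3+\lambda_1).
\end{align*}
With the values $ip,iq,iq$, this yields
\begin{equation}\label{three}
|p+2q|\,|\Delta(i(p+2q))|=\frac{4\alpha q(p+q)^2}{(\alpha^2+q^2)\sqrt{\alpha^2+p^2}} .
\end{equation}
If $p\neq-q$, then $|p+q|>\pi$. So $|p+2q|$ and $\sqrt{\alpha^2+p^2}$ are both
at most $Cq|p+q|$, and (d) follows.

(e) The first bound is \eqref{three} with $p=q$. By \eqref{char}, $\Delta(4iq)$
vanishes only if $(\alpha+iq)^4(\alpha-4iq)$ is real. The imaginary part of this
number is $4q^3(5\alpha^2-q^2)\neq0$. Since $\Delta(4iq_k)\to2$ as $k\to\infty$,
the lower bound is uniform.
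\end{proof}

For $p\in Z\setminus\{\pm q\}$, define
\[
\zeta(p)=\mu_2\nu_0(p)+6\nu_3(p)+4\nu_2(p)\big(R(0)+R(p-q)+R(p+q)\big).
\]
By Lemma~\ref{lem:symbol}, the quantities $U_2$, $\Gamma$, $\mu_2$, $\omega_2$
and $\zeta(p)$ are bounded uniformly in $k$ and $p$.

\begin{lemma}\label{lem:real}
We have
\[
\re\Gamma=\sigma(q)\ell_k,\qquad i\omega_2=\mu_2\nu_0(q)+\Gamma,\qquad
\re\zeta(p)=\sigma(p)\gamma_k(p).
\]
\end{lemma}

\begin{proof}
The definition of $R(0)$ and Lemma~\ref{lem:symbol}(c) give
\begin{gather*}
R(0)=-\frac{f_2}{2}-\frac{\kappa}{2(\alpha+2)},\qquad
R(2q)=-\frac{f_2}{2}-\frac{\alpha\kappa}{2q^2}+\frac{i\alpha f_2}{q},\\
R(p-q)+R(p+q)=-f_2+\frac{i\alpha f_2}{p}.
\end{gather*}
For any complex $w$, we have
$\re(\nu_2(p)w)=\sigma(p)(f_2\re w-\kappa p^{-1}\im w)$. Hence
\begin{align*}
\frac{\re\Gamma}{\sigma(q)}
&=3f_3-f_2\Big(3f_2+\frac{2\kappa}{\alpha+2}+\frac{\alpha\kappa}{q^2}\Big)
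-\frac{2\alpha\kappa f_2}{q^2}=\ell_k,\\
\frac{\re\zeta(p)}{\sigma(p)}
&=-\ell_k+6f_3-f_2\Big(6f_2+\frac{2\kappa}{\alpha+2}\Big)
-\frac{4\alpha\kappa f_2}{p^2}=\gamma_k(p).
\end{align*}
The first line shows that $\mu_2\nu_0(q)+\Gamma$ is purely imaginary.
\end{proof}

\subsection{The linearized equation}\label{ssc:lin}

Let $(U,\xi)$ be admissible, not necessarily a solution. Put $b=f'(U;\mu)$ and
$d=g'(U;\mu)$. Both are positive. The linearization of \eqref{eq} along
$U(\omega x)$ is
\begin{equation}\label{lin}
v(x)+b(\omega(x-1))\,v(x-1)+\int_{x-1}^xd(\omega s)\,v(s)\,ds=0 .
\end{equation}
For $v(x)=e^{\lambda x}V(\omega x)$, its left side is
$e^{\lambda x}(\cL(\lambda)V)(\omega x)$, where
\[
\cL(\lambda)V=V+e^{-\lambda}(bV)(\cdot-\omega)
+\int_0^1e^{-\lambda s}(dV)(\cdot-\omega s)\,ds .
\]
Note that $\cL(0)=D_U\cF(U,\xi)$, and that
$\cL(\lambda+i\omega)=e^{-i\theta}\cL(\lambda)e^{i\theta}$.

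We begin with the difference part of \eqref{lin}.

\begin{lemma}\label{lem:prod}
Uniformly in $\theta\in\T$ and $n\geq1$,
\[
\sum_{j=0}^{n-1}\log b(\theta+j\omega)=n\ep^2\big(\gamma_k(\infty)+o(1)\big)+O(\ep).
\]
\end{lemma}

\begin{proof}
By Taylor's formula and \eqref{adm},
\[
\log b=2\ep f_2U_1+\ep^2\big(\mu_2+2f_2U_2+(3f_3-2f_2^2)U_1^2\big)+o(\ep^2).
\]
The coefficient of $\ep^2$ has harmonics $0,\pm2$, and its mean is
\[
\mu_2+4f_2R(0)+6f_3-4f_2^2=\gamma_k(\infty).
\]
Since $e^{-iq}=(\alpha+iq)/(\alpha-iq)$ and $\omega-q=O(\ep^2)$, we have
$|1-e^{i\omega}|\geq C^{-1}$ and $|1-e^{2i\omega}|\geq C^{-1}q^{-1}$. So the
harmonics $\pm1$ and $\pm2$ contribute $O(\ep+q\ep^2)=O(\ep)$ to the sum.
\end{proof}

Let $\re\lambda\geq-1$, $\lambda_n=\lambda+in\omega$, and let $\Lambda$ be the
diagonal operator with entries $\lambda_n$. Then
$\cL(\lambda)=I+e^{-\Lambda}b+E(\Lambda)d$, where functions act by
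multiplication. On $H^s$, $s=0,1,2$, Taylor's formula gives
\begin{equation}\label{Lexp}
\begin{gathered}
\cL(\lambda)=\Delta(\Lambda)+\ep B_1+\ep^2B_2+o(\ep^2),\\
B_1=2N_2(\Lambda)U_1,\qquad
B_2=\mu_2N_0(\Lambda)+2N_2(\Lambda)U_2+3N_3(\Lambda)U_1^2 .
\end{gathered}
\end{equation}

Put $\delta=\ep^2/\tau=\tau q^{-3}$, so that $\ep^2\ll\delta\ll q^{-3}$ and
$\delta\leq\ep$. We consider sets $\Sigma\subset\Z$ such that
\begin{equation}\label{Sigma}
\{n:\dist(\lambda_n,iZ)\leq\delta\}\subset\Sigma\subset
\{n:\dist(\lambda_n,iZ)\leq3\delta\}.
\end{equation}
When $\lambda_n$ is close to $iZ$, we denote by $ip_n$ the nearest point. We
will be in one of two cases.
\begin{enumerate}
\item[(I)] $p_n\neq\pm q$ for all $n\in\Sigma$.
\item[(II)] $|\lambda|\leq2\delta$ and $\pm1\in\Sigma$. Then $p_{\pm1}=\pm q$,
and $p_n\neq\pm q$ for all other $n\in\Sigma$.
\end{enumerate}
This can always be arranged by adding a multiple of $i\omega$ to $\lambda$.
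Indeed, if the smallest set in \eqref{Sigma} does not satisfy (I), such a
translation gives $|\lambda|\leq\delta+|\omega-q|\leq2\delta$, and then the
largest set satisfies (II).

On the harmonics in $\Sigma$, we define the operator $\cM(\lambda)$ as follows.
It is diagonal, with entries
\begin{equation}\label{entries}
\lambda_n-ip_n-\ep^2\zeta(p_n),
\end{equation}
except that in case (II) it acts on the harmonics $1,-1$ by the block
\begin{equation}\label{block}
\begin{pmatrix}\lambda-\ep^2\Gamma&-\ep^2\Gamma\\
-\ep^2\overline\Gamma&\lambda-\ep^2\overline\Gamma\end{pmatrix}.
\end{equation}
The determinant of this block is $\lambda(\lambda-2\ep^2\re\Gamma)$.

\begin{lemma}\label{lem:red}
In cases (I) and (II), on $H^s$, $s=0,1,2$, we have
\begin{equation}\label{red}
\cL(\lambda)=\cA_1\Big(\big(\cM(\lambda)+o(\ep^2)\big)\oplus\cB\Big)\cA_2 .
\end{equation}
Here $\cB$ acts on the harmonics outside $\Sigma$, $\cB^{-1}=O(\ep^{-2})$, and
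$\cA_1,\cA_2$ and their inverses are $O(1)$. In case (II), the same holds for
$Q\cL(\lambda)Q$ on $QH^s$, with the block \eqref{block} removed. For
$|\lambda|\leq\ep^2$, one can choose $\Sigma$ independent of $\lambda$ and
satisfying (II), with all the operators in \eqref{red} analytic in $\lambda$.
\end{lemma}

\begin{proof}
We make two eliminations. Let $\eta=\ep^{1/3}$, and let $\Sigma_1$ satisfy
\eqref{Sigma} with $\eta$ in place of $\delta$. Then $\Sigma\subset\Sigma_1$.
Let $P$ be the projection on the harmonics in $\Sigma_1$, and $P'=I-P$.

If $n\in\Sigma_1$, then $\lambda_{n\pm1}=i(p_n\pm q)+O(\eta)$. By
Lemma~\ref{lem:symbol}(c), $|\Delta(\lambda_{n\pm1})|\geq C^{-1}$. Hence
$n\pm1\notin\Sigma_1$, and $PB_1P=0$. By Lemma~\ref{lem:symbol}(b),
$\Delta(\Lambda)^{-1}P'=O(1/\eta)$. A Neumann series gives
\[
(P'\cL P')^{-1}=\Delta(\Lambda)^{-1}P'+O(\ep/\eta^2).
\]
The off-diagonal blocks of $\cL$ are those of $\ep B_1$, up to $O(\ep^2)$.
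Eliminating the range of $P'$, we obtain
\begin{equation}\label{first}
P\Delta(\Lambda)+\ep^2B+o(\ep^2),\qquad
B=P\big(B_2-B_1\Delta(\Lambda)^{-1}P'B_1\big)P,
\end{equation}
because the new errors are $O(\ep^3/\eta^2)=O(\ep^{7/3})$. The triangular factors
in \eqref{schur} are $I+O(\ep/\eta)$.

The entries $B_{nn'}$ are bounded, and vanish unless $n-n'\in\{0,\pm2\}$. With
the $N_j$ evaluated at $ip_n$, we have
\[
B_{nn}=\mu_2N_0+6N_3+4N_2\big(R(0)+R(p_n-q)+R(p_n+q)\big)+O(\eta).
\]
In case (II), with the $N_j$ evaluated at $iq$, we also have
\[
B_{1,-1}=3N_3+N_2\big(4R(0)+2R(2q)\big)+O(\eta),
\]
and the leading term of $B_{-1,1}$ is the complex conjugate.

We divide the $n$-th row of \eqref{first} by
\[
\frac{\Delta(\lambda_n)}{\lambda_n-ip_n}=\Delta'(ip_n)+O(\eta),
\]
which is bounded and bounded away from zero. The result is the diagonal operator
with entries $\lambda_n-ip_n$, plus $O(\ep^2)$. Its block on
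$\Sigma_1\setminus\Sigma$ has an inverse of norm $O(1/\delta)$. Eliminating this
block changes the block on $\Sigma$ by $O(\ep^4/\delta)=O(\tau\ep^2)$, and the
triangular factors are $I+O(\tau)$.

It remains to identify the block on $\Sigma$. If $n$ and $n+2$ both belong to
$\Sigma$, then $|p_n+2q-p_{n+2}|\leq7\delta$. So
$|\Delta(i(p_n+2q))|\leq C\tau q^{-3}$, and Lemma~\ref{lem:symbol}(d) forces
$p_n=-q$. This means that we are in case (II) and $n=-1$. Apart from this pair,
$B$ is diagonal on $\Sigma$, and we obtain \eqref{entries}. For $n=1$ in case
(II), the diagonal entry is
\[
\lambda+i(\omega-q)-\ep^2\big(\mu_2\nu_0(q)+2\Gamma\big)+o(\ep^2)
=\lambda-\ep^2\Gamma+o(\ep^2),
\]
by Lemma~\ref{lem:real}. The entry $(1,-1)$ is $-\ep^2\Gamma+o(\ep^2)$. The row
$n=-1$ is treated in the same way. This proves \eqref{red}.

In case (II) the harmonics $\pm1$ are never eliminated, so their rows and columns
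can be deleted throughout. This gives the statement on $Q\cL Q$. For
$|\lambda|\leq\ep^2$, we take $\Sigma=\{n:\dist(n\omega,Z)\leq2\delta\}$ and
$\Sigma_1=\{n:\dist(n\omega,Z)\leq2\eta\}$. Then all the steps are analytic in
$\lambda$.
\end{proof}

At $\lambda=0$, the entries \eqref{entries} have real parts
$-\ep^2\sigma(p_n)\gamma_k(p_n)$. Since $|\gamma_k(p_n)|\geq m$, we conclude that,
for every admissible pair,
\begin{equation}\label{inverse}
\|(Q\cL(0)Q)^{-1}\|_{QH^s\to QH^s}\leq C\ep^{-2},\qquad s=1,2 .
\end{equation}

\subsection{Proof of Theorem \ref{thm:exist}}\label{ssc:exist}

In this section, $\xi=(\omega,\mu)$ ranges over the disc
$|\xi-\xi_\ep|\leq\ep^{9/4}$. In particular, $\xi-(q,0)=O(\ep^2)$.

\subsubsection{The approximate solution}

By Lemma~\ref{lem:symbol}, and since $\ep^2\leq\tau^2/q$,
\[
|\Delta_\mu(in\omega)|\geq C^{-1}\quad(n=0,\pm2,\pm4),\qquad
|\Delta_\mu(\pm3i\omega)|\geq C^{-1}q^{-1}.
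\]
We construct $W=\sum_{j=1}^4\ep^jW_j(\theta;\xi)$, with $W_1=U_1$, treating
$\xi$ as independent of $\ep$. The coefficient of $\ep^j$ in $\cF(W,\xi)$ is
$\Delta_\mu(\omega\partial_\theta)W_j$ plus a term determined by
$W_1,\dots,W_{j-1}$. By induction, that term has only harmonics $n$ with
$|n|\leq j$ and $n\equiv j \pmod 2$. For $j=2,3,4$, we choose the real
trigonometric polynomial $W_j=QW_j$ with these harmonics that cancels all of
them except $\pm1$.

The divisor $\Delta_\mu(\pm3i\omega)$ is used only for $W_3$, and $W_4$ is affine
in $W_3$. Hence $W_2$ and $\partial_\xi W_2$ are $O(1)$, $W_2=U_2+O(\ep^2)$, and
\[
W_3,\,W_4=O(q),\qquad \partial_\xi W_3,\,\partial_\xi W_4=O(q^2).
\]
As $q\ep^3\leq\ep^{7/3}$, the pair $(W,\xi)$ is admissible. We have
\begin{equation}\label{approx}
\cF(W,\xi)=2\re\Big[\big(\ep\Delta_\mu(i\omega)+\ep^3\beta(\xi)\big)e^{i\theta}\Big]
+\cE(\xi).
\end{equation}
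The coefficient $\beta$ comes from $2W_1W_2$ and $W_1^3$. So $\beta$ and
$\partial_\xi\beta$ are $O(1)$, and $\beta(q,0)=-\Delta'(iq)\Gamma$. The error
satisfies
\begin{equation}\label{err}
\|\cE\|_2\leq Cq\ep^5,\qquad \|\partial_\xi\cE\|_2\leq Cq^2\ep^5 .
\end{equation}
To check this, expand $f$ and $g$ in $u$ to degree four. Since $W$ and
$\partial_\xi W$ are $O(\ep)$ in $H^3$, the Taylor remainders contribute
$O(\ep^5)$ to both quantities. The other terms are finitely many products of the
$\ep^jW_j$, of total order at least $5$. Those without a factor $W_3$ or $W_4$
are $O(\ep^5)$. A product with $l\geq1$ such factors is
$O(q^l\ep^{\max\{5,3l\}})=O(q\ep^5)$. A derivative in $\xi$ costs at most one more
factor $q$.

\subsubsection{The equation for the remainder}

We look for $U=W+V$, with $V$ in the ball
\[
\{V\in QH^2\text{ real}:\ \|V\|_2\leq2\ep^{9/4}\}.
\]
Every admissible $U$ with $\widehat U(1)=\ep$ has this form. Let
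$G(V,\xi)=\cF(W+V,\xi)-\cF(W,\xi)$, and let $\cL_\xi$ be the operator $\cL(0)$ of
the pair $(W,\xi)$. For $V,V'$ in the ball and $s=1,2$, we have
\begin{align}
\|G(V,\xi)-G(V',\xi)-\cL_\xi(V-V')\|_s&\leq C\ep^{9/4}\|V-V'\|_s,\label{G1}\\
\|G(V,\xi)-G(V,\xi')\|_1&\leq C\|V\|_2\,|\xi-\xi'|.\label{G2}
\end{align}
The first bound holds because $f'(W+V;\mu)-f'(W;\mu)=O(\ep^{9/4})$ in $H^2$, and
likewise for $g$. For the second, note that $f(W+V;\mu)-f(W;\mu)$ and its
derivative in $\xi$ are $O(\|V\|_2)$ in $H^2$, and likewise for $g$. The
dependence of the translations on $\omega$ is controlled by \eqref{shift}.

The equation $Q\cF(W+V,\xi)=0$ says that $V$ is a fixed point of
\[
V\longmapsto V-(Q\cL_\xi Q)^{-1}Q\big(\cE(\xi)+G(V,\xi)\big).
\]
By \eqref{inverse} and \eqref{G1}, this map has Lipschitz constant
$C\ep^{1/4}\leq1/2$ in $H^2$. By \eqref{err}, the image of $0$ has norm at most
$Cq\ep^3\leq\ep^{9/4}$. So there is a unique fixed point $V(\xi)$ in the ball,
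and
\begin{equation}\label{Vbound}
\|V(\xi)\|_2\leq Cq\ep^3 .
\end{equation}

We compare two values of $\xi$ in the lower norm. With $V=V(\xi)$ and
$V'=V(\xi')$,
\[
Q\big(G(V,\xi)-G(V',\xi)\big)
=Q\big(\cE(\xi')-\cE(\xi)\big)+Q\big(G(V',\xi')-G(V',\xi)\big).
\]
We apply \eqref{inverse} and \eqref{G1} with $s=1$ on the left, and \eqref{err},
\eqref{G2}, \eqref{Vbound} on the right. This gives
\begin{equation}\label{Vlip}
\|V-V'\|_1\leq C\ep^{-2}(q^2\ep^5+q\ep^3)|\xi-\xi'|\leq Cq\ep\,|\xi-\xi'| .
\end{equation}

\subsubsection{The equation for the frequency and the parameter}

Let $\ep h(\xi)$ be the first Fourier coefficient of $\cE(\xi)+G(V(\xi),\xi)$. By
\eqref{approx}, it remains to solve
\begin{equation}\label{bif}
\Delta_\mu(i\omega)+\ep^2\beta(\xi)+h(\xi)=0 .
\end{equation}
The operator $\cL_\xi$ is diagonal up to $O(\ep)$, and $V-V'$ has no first
harmonic. So, by \eqref{G1}, the first Fourier coefficient of
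$G(V,\xi)-G(V',\xi)$ is at most $C\ep\|V-V'\|_1$. Together with \eqref{err} and
\eqref{G2}--\eqref{Vlip}, this shows that $|h|\leq Cq\ep^3$ and that $h$ has
Lipschitz constant at most $Cq\ep$.

Define the real-linear map $J:\R^2\to\mathbb C$ by
$J(\omega,\mu)=i\omega-\nu_0(q)\mu$. Its inverse is $O(1)$, because $\nu_0(q)$
is bounded and $\re\nu_0(q)=\sigma(q)$. By Lemma~\ref{lem:real},
$J(\omega_2,\mu_2)=\Gamma$. We divide \eqref{bif} by $\Delta'(iq)$ and expand at
$(q,0)$. The equation becomes
\[
J(\xi-\xi_\ep)+\tilde h(\xi)=0,
\]
where $\tilde h$ obeys the same bounds as $h$. Since $q\ep\leq\ep^{1/3}$, the map
$\xi\mapsto\xi_\ep-J^{-1}\tilde h(\xi)$ is a contraction of the disc into itself.
Its fixed point satisfies $|\xi-\xi_\ep|\leq Cq\ep^3$. This proves existence,
uniqueness and \eqref{est}.

If $\ep_j\to\ep>0$, the corresponding solutions are relatively compact in
$H^1\times\R^2$. Every limit point is an admissible solution with
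$\widehat U(1)=\ep$. So continuity follows from uniqueness.

\subsubsection{Regularity}

We know that $U\in H^2\subset C^1$. Let $\cS V=(bV)(\cdot-\omega)$.
Differentiating \eqref{inv} gives
\[
(I+\cS)U'=\omega^{-1}\big(g(U(\cdot-\omega);\mu)-g(U;\mu)\big).
\]
Suppose that $U\in C^l$. Then $b$ and the right side are $C^l$. We have
\[
\cS^nV=\exp\Big(\sum_{j=1}^n\log b(\cdot-j\omega)\Big)\,V(\cdot-n\omega).
\]
If $\gamma_k(\infty)<0$, Lemma~\ref{lem:prod} bounds the norm of $\cS^n$ on $C^l$
by a multiple of $n^le^{-nm\ep^2/2}$. If $\gamma_k(\infty)>0$, the same holds for
$\cS^{-n}$. In both cases, $I+\cS$ is invertible on $C^0$ and on $C^l$. Hence
$U'\in C^l$. By induction $U\in C^\infty$, and Theorem~\ref{thm:exist} is
proved. \qed

\subsection{The Floquet exponents}\label{ssc:floq}

From now on, $(U,\xi)$ is the solution just constructed. Then $\cL(0)U'=0$.

\begin{lemma}\label{lem:floq}
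Consider $\cL(\lambda)$ on $L^2(\T)$.

(a) Suppose that all the numbers \eqref{list} are negative. Then $\cL(\lambda)$
is invertible for $\re\lambda\geq0$, $\lambda\notin i\omega\Z$. The kernel of
$\cL(0)$ is spanned by $U'$, and the equation $\cL(0)V+\cL'(0)U'=0$ has no
solution.

(b) Suppose that $\ell_k>0$, or that $\gamma_k(q_j)>0$ for some $j\neq k$. Then
$\cL(\lambda)$ fails to be invertible for some $\lambda$ with $\re\lambda>0$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:real}, there are constants $0<r<1<r'$ such that $|\re\Gamma|$
and all $|\re\zeta(p)|$ lie between $2r$ and $r'/4$.

(a) We may assume (I) or (II). For $\re\lambda\geq-r\ep^2$, the entries
\eqref{entries} have real part at least $r\ep^2$. If $\re\lambda\geq0$ and
$|\lambda|\geq r\ep^2$, the block \eqref{block} has an inverse of size
$O(\ep^{-2})$, because $\re\Gamma\leq-2r$. So, by Lemma~\ref{lem:red}, we only
have to consider the disc $|\lambda|\leq r\ep^2$.

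On this disc we use the analytic version of \eqref{red}, and we also eliminate
the harmonics in $\Sigma\setminus\{\pm1\}$. Their block has inverse
$O(\ep^{-2})$, and its coupling to $\pm1$ is $o(\ep^2)$. We are left with an
analytic $2\times2$ matrix, equal to \eqref{block} up to $o(\ep^2)$. Its
determinant is
\[
\lambda(\lambda-2\ep^2\re\Gamma)+o(\ep^4).
\]
By Rouch\'e's theorem, it has exactly one zero in the disc, and this zero is
simple. It must be $\lambda=0$, since $\cL(0)U'=0$. Hence $\cL(\lambda)$ is
invertible in the punctured disc, $\cL(0)$ has a one-dimensional kernel, and
$\cL(\lambda)^{-1}$ has a simple pole at $0$.

If $\cL(0)V+\cL'(0)U'=0$, then $\cL(\lambda)(U'+\lambda V)$ vanishes to second
order at $\lambda=0$. Applying $\cL(\lambda)^{-1}$ and letting $\lambda\to0$, we
would get $U'=0$, which is false.

(b) On the lines $\re\lambda=r\ep^2$ and $\re\lambda=r'\ep^2$, we have
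$\cM(\lambda)^{-1}=O(\ep^{-2})$. By Lemma~\ref{lem:red},
$\|\cL(\lambda)^{-1}\|\leq C\ep^{-2}$ on these lines. Suppose that $\cL(\lambda)$
were invertible in the whole strip between them. The function
$\|\cL(\lambda)^{-1}\|$ is then subharmonic and has period $i\omega$. By the
maximum principle, the same bound holds in the strip.

The strip contains $\lambda_*=2\ep^2\re\Gamma$ if $\ell_k>0$, and it contains
$\lambda_*=iq_j+\ep^2\zeta(q_j)$ if $\gamma_k(q_j)>0$. After the translation that
gives (I) or (II), the operator $\cM(\lambda_*)$ has a nontrivial kernel. By
\eqref{red}, some unit vector $V$ satisfies $\|\cL(\lambda_*)V\|_0=o(\ep^2)$. For
small $\tau$, this is a contradiction.
\end{proof}

\subsection{Proof of Theorem \ref{thm:stab}}\label{ssc:stab}

Now $k$ and $\ep$ are fixed, and constants may depend on them. Let
$T=2\pi/\omega$, and let $\Phi(\varphi)=u_T$ be the period map. The orbit $\cO$
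is a smooth embedded circle of fixed points of $\Phi$. The derivative $A$ of
$\Phi$ at $U(\omega\,\cdot)$ is the period map of \eqref{lin}. The arguments
below apply equally at the other points of $\cO$. Indeed, a translation of $U$
conjugates $\cL(\lambda)$ and does not affect Lemma~\ref{lem:prod}.

Let $I_v(x)$ denote the integral in \eqref{lin}. Iterating \eqref{lin}, we get for
$n-1<x<n$
\begin{equation}\label{iter}
v(x)=(-1)^n\prod_{j=1}^nb(\omega(x-j))\;v(x-n)+\sum_{j=0}^{n-1}h_j(x)I_v(x-j),
\end{equation}
where the $h_j$ are smooth functions that do not depend on $v$.

\subsubsection{The stable case}

Assume that all the numbers \eqref{list} are negative, and consider $A$ on
$L^\infty(-1,0)$. On each bounded interval, the Lipschitz norm of $I_v$ is
bounded by a multiple of the norm of the initial datum. By the Arzel\`a--Ascoli
theorem, the sum in \eqref{iter} defines a compact operator. By
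Lemma~\ref{lem:prod}, the product in \eqref{iter} tends to zero uniformly as
$n\to\infty$. So some power of $A$ is the sum of a compact operator and an
operator of norm less than $1$. Hence the spectrum of $A$ in $|z|\geq1$ consists
of isolated eigenvalues of finite multiplicity.

Let $z=e^{\lambda T}$, $\re\lambda\geq0$, be such an eigenvalue. The
corresponding solution satisfies $v(x+T)=zv(x)$. So
$v(x)=e^{\lambda x}V(\omega x)$, with $0\neq V\in L^\infty(\T)$ and
$\cL(\lambda)V=0$. By Lemma~\ref{lem:floq}(a), $z=1$ and $v$ is a multiple of
$U'(\omega x)$.

A generalized eigenvector would give a solution with
$v(x+T)=v(x)+U'(\omega x)$. Then $Tv(x)=xU'(\omega x)+V(\omega x)$ with
$V\in L^\infty(\T)$, and \eqref{lin} becomes $\cL(0)V+\cL'(0)U'=0$. This is
excluded by Lemma~\ref{lem:floq}(a). So $1$ is algebraically simple, and
Lemma~\ref{lem:maps}(a) applies at every point of $\cO$. The circle $\cO$ is
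compact, and $\varphi\mapsto u_x$ is Lipschitz uniformly for $0\leq x\leq T$.
Therefore the solution is stable.

\subsubsection{The unstable case}

Assume that one of the numbers \eqref{list} is positive. We consider $A$ on the
tangent space of $\cX$, which consists of the initial data of continuous
solutions of \eqref{lin}. We claim that its spectral radius exceeds $1$.

Suppose first that $\gamma_k(\infty)>0$. Since $d>0$, we can choose continuous
functions $\varphi_l$, with supports shrinking to the point $-1/2$, such that
\[
\|\varphi_l\|_\infty=\varphi_l(-1/2)=1,\qquad
\int_{-1}^0d(\omega s)\varphi_l(s)\,ds=0 .
\]
They are tangent to $\cX$ and tend to $0$ in $L^1$. By Gronwall's inequality, the
solutions $v_l$ tend to $0$ in $L^1$ on bounded intervals. Thus $I_{v_l}\to0$
locally uniformly, and \eqref{iter} gives
\[
\lim_{l\to\infty}|v_l(n-\tfrac12)|=\prod_{j=0}^{n-1}b\big(\omega(j-\tfrac12)\big).
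\]
Every interval $[NT-1,NT]$ contains a point $n-\frac12$. By
Lemma~\ref{lem:prod}, $\|A^N\|$ grows exponentially, as claimed.

Suppose now that $\gamma_k(\infty)<0$. Lemma~\ref{lem:floq}(b) gives $\lambda$,
with $\re\lambda>0$, such that
\[
\cL(\lambda)=(I+e^{-\lambda}\cS)+E(\Lambda)d
\]
is not invertible on $L^2$. By Lemma~\ref{lem:prod}, the first term is invertible
on $L^2$ and on $C^0$. The second term maps $L^2$ boundedly into $H^1$, so it is
compact. By the Fredholm alternative, $\cL(\lambda)V=0$ for some $V\neq0$. The
function $V=-(I+e^{-\lambda}\cS)^{-1}E(\Lambda)dV$ is continuous. Hence
$e^{\lambda x}V(\omega x)$ is a continuous solution of \eqref{lin}, and
$e^{\lambda T}$ is an eigenvalue of $A$. This proves the claim.

We apply Lemma~\ref{lem:maps}(b) in a chart of $\cX$. We obtain data arbitrarily
close to $\cO$ whose orbits reach a point where $\Phi-\mathrm{id}$ has norm at
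least a fixed positive number. Since $\Phi-\mathrm{id}$ is Lipschitz and vanishes
on $\cO$, the distance from such points to $\cO$ is bounded below. So the
solution is unstable. \qed

\subsection{Proof of Theorem \ref{thm:many} and of the corollaries}

As $k\to\infty$, we have
\[
\ell_k\to3S-\frac{2M}{\alpha(\alpha+2)},\qquad
\sup_{j\ne k}\gamma_k(q_j)\to\max\Big\{3S,\ 3S-\frac{4M}{q_0^2}\Big\}.
\]
Under \eqref{open}, both limits are negative. So there are $k_0$ and $m>0$ such
that, for $k\geq k_0$, we have $q_k^2>5\alpha^2$ and all the numbers \eqref{list}
are at most $-m$. Theorems~\ref{thm:exist} and~\ref{thm:stab} apply to all these
$k$ with the same $\tau_0$.

We may take $\tau_0$ so small that \eqref{est} gives $\mu\geq m\ep^2/2$ and
$|\omega-q_k|<1$. Along the $k$-th branch, $\mu$ is continuous in $\ep$ and tends
to $0$ with $\ep$. Hence it takes every value in $(0,m\tau_0^2q_k^{-3}/2]$. For a
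given small $\mu>0$, we obtain a stable solution for each $k\geq k_0$ such that
\[
(2k+2)\pi\leq\Big(\frac{m\tau_0^2}{2\mu}\Big)^{1/3}.
\]
Its minimal period is $2\pi/\omega$, because $\widehat U(1)\neq0$. These periods
are distinct, since the $q_k$ are more than $\pi$ apart. This proves
Theorem~\ref{thm:many}.

For Corollary~\ref{cor:select}(a), let $S\geq0$. If $\gamma_k(\infty)<0$, then
$M<0$, and so $\ell_k>0$. Thus one of the numbers \eqref{list} is positive. For
(b), let $S<0\leq M$. Then $\ell_k<0$, so $\mu>0$ on the branch. Moreover
$\gamma_k(p)\leq\gamma_k(\infty)$, so stability is equivalent to
$S+M/q_k^2<0$. Condition \eqref{open} holds, which gives the last statement.

Finally, for the curves in Corollary~\ref{cor:exp}, we have $f_2=-1/(2t_a)$,
$f_3=1/(6t_a^2)$ and $2g_2=-\alpha/t_c$. Therefore
\[
S=-\frac{1}{12t_a^2},\qquad
M=\frac{\alpha^2}{4t_a^2}\Big(\frac{2t_a}{t_c}-1\Big)\geq0,
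\]
and $M/|S|=3\alpha^2(2t_a/t_c-1)$. \qed

\begin{thebibliography}{YGdlL21}

\bibitem[CGK93]{CGK93}
M.~Courtemanche, L.~Glass, and J.~P. Keener.
\newblock Instabilities of a propagating pulse in a ring of excitable media.
\newblock {\em Phys. Rev. Lett.}, 70:2182--2185, 1993.

\bibitem[CK02]{CK02}
E.~Cytrynbaum and J.~P. Keener.
\newblock Stability conditions for the traveling pulse: modifying the
restitution hypothesis.
\newblock {\em Chaos}, 12:788--799, 2002.

\bibitem[CKG96]{CKG96}
M.~Courtemanche, J.~P. Keener, and L.~Glass.
\newblock A delay equation representation of pulse circulation on a ring in
excitable media.
\newblock {\em SIAM J. Appl. Math.}, 56:119--142, 1996.

\bibitem[CPV07]{CPV07}
W.~Chen, M.~Potse, and A.~Vinet.
\newblock The dynamics of sustained reentry in a loop model with discrete gap
junction resistance.
\newblock arXiv:cond-mat/0703651, 2007.

\bibitem[CV03]{CV03}
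P.~Comtois and A.~Vinet.
\newblock Stability and bifurcation in an integral-delay model of cardiac
reentry including spatial coupling in repolarization.
\newblock {\em Phys. Rev. E}, 68:051903, 2003.

\bibitem[CW93]{CW93}
W.~Craig and C.~E. Wayne.
\newblock Newton's method and periodic solutions of nonlinear wave equations.
\newblock {\em Comm. Pure Appl. Math.}, 46:1409--1498, 1993.

\bibitem[EK07]{EK07}
B.~Echebarria and A.~Karma.
\newblock Amplitude equation approach to spatiotemporal dynamics of cardiac
alternans.
\newblock {\em Phys. Rev. E}, 76:051911, 2007. arXiv:q-bio/0607041.

\bibitem[FS88]{FS88}
L.~H. Frame and M.~B. Simson.
\newblock Oscillations of conduction, action potential duration, and
refractoriness. A mechanism for spontaneous termination of reentrant
tachycardias.
\newblock {\em Circulation}, 78:1277--1287, 1988.

\bibitem[Got08]{Got08}
G.~A. Gottwald.
\newblock Bifurcation analysis of a normal form for excitable media: are stable
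dynamical alternans on a ring possible?
\newblock {\em Chaos}, 18:013129, 2008. arXiv:0802.1750.

\bibitem[Hen81]{Hen81}
D.~Henry.
\newblock {\em Geometric theory of semilinear parabolic equations}, volume 840
of {\em Lecture Notes in Mathematics}.
\newblock Springer-Verlag, Berlin, 1981.

\bibitem[HVL93]{HVL93}
J.~K. Hale and S.~M. Verduyn~Lunel.
\newblock {\em Introduction to functional differential equations}.
\newblock Springer-Verlag, New York, 1993.

\bibitem[KMR00]{KMR00}
A.~Yu. Kolesov, E.~F. Mishchenko, and N.~Kh. Rozov.
\newblock The buffer property in resonance systems of non-linear hyperbolic
equations.
\newblock {\em Russian Math. Surveys}, 55(2):297--321, 2000.

\bibitem[KR14]{KR14}
I.~Kmit and L.~Recke.
\newblock Hopf bifurcation for semilinear dissipative hyperbolic systems.
\newblock {\em J. Differential Equations}, 257:264--309, 2014.

\bibitem[Vin00]{Vin00}
A.~Vinet.
\newblock Quasiperiodic circus movement in a loop model of cardiac tissue:
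multistability and low dimensional equivalence.
\newblock {\em Ann. Biomed. Eng.}, 28:704--720, 2000.

\bibitem[YGdlL21]{YGL21}
J.~Yang, J.~Gimeno, and R.~de~la Llave.
\newblock Parameterization method for state-dependent delay perturbation of an
ordinary differential equation.
\newblock {\em SIAM J. Math. Anal.}, 53:4031--4067, 2021.

\end{thebibliography}

\end{document}
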